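# Limits to the suppression of supersensitivity in a generalized on–off system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covas and Tavakol found that the sensitivity $S$ of a non-skew product map to a small input $p$ saturates when the attractor in its invariant line is a transversally stable cycle. We treat the same map rigorously, for almost every logistic parameter and for feedback of any strength.

The feedback destroys supersensitivity even when the attractor is chaotic, for a sequence of constant inputs tending to zero. This suppression has a limit. If the input fluctuates by any fixed fraction of its mean, then at the blowout point $S\ge p^{-2/3}$ up to logarithms, for periodic and chaotic attractors alike. The exponent cannot be improved in general. In the chaotic case nearly the same bound holds on a whole interval below blowout.

---

When a symmetry leaves a subspace invariant, an attractor inside it can lose transverse stability in a blowout bifurcation, often followed by on–off intermittency [1]. Near this bifurcation very weak signals can be amplified. Using a diffusion approximation, Zhou and Lai [2] found that an input $p$ produces a mean transverse response $\langle y\rangle$ of order $1/\ln(1/p)$. The sensitivity $S=\langle y\rangle/p$ is then almost as large as $1/p$. Their systems are skew products, in which the transverse variable does not act back on the subspace.

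Covas and Tavakol [3] added such feedback, using a map that shows in–out intermittency [4]. Their attractor in the invariant line was a cycle of period 12 with transverse exponent $\lambda_T<0$. From simulations and an approximate calculation they concluded that $S$ saturates at $1/(1-e^{\lambda_T})$, and they expected the loss of supersensitivity to be generic in such settings. Noise in this map was later modelled by a drift–diffusion equation [5].

Existing rigorous results do not decide the matter. Scaling theorems near blowout, such as [6], concern skew products. Stochastic stability theorems for unimodal maps [7] use noise whose spread is comparable to its size. Feedback instead depends on the past of the orbit, and its random part can be far smaller than its size.

Our purpose is to determine how much sensitivity the feedback can remove. We use the map of [3],

$$x_{n+1}=T(x_n)+sx_ny_n^2,\qquad y_{n+1}=e^{\varphi(x_n)}y_n+ay_n^3+p\,\xi_n, \tag{1}$$

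where $T(x)=rx(1-x)$, $\varphi(x)=\ln\nu+bx$, $1<r<4$ and $p>0$. The $\xi_n$ are independent and uniform on $[1-\eta,1+\eta]$, with $0\le\eta<1$. The constant input of [3] is the case $\eta=0$.

Call $r$ *periodic* if $T$ has a hyperbolic attracting cycle, and *chaotic* if it has an absolutely continuous invariant probability $\mu$. Almost every $r$ is one or the other [8]. If $\bar x$ is the mean of $x$ on the cycle, or under $\mu$, then $\lambda_T=\ln\nu+b\bar x$. We use $\nu$ to set $\lambda_T$.

Fix a compact interval $I\subset(0,1)$ that contains $c=1/2$ in its interior and satisfies $T(I)\subset\operatorname{int}I$. It can be taken as large as we wish. An orbit is *confined* if it stays in $I\times[0,\infty)$, so that its response keeps the sign of the input. For example, if $a=-1$, $|\varphi|\le0.4$ on $I$, and $|s|$ and $p$ are small, then $I\times[0,0.8]$ is forward invariant. We define $\langle y\rangle$ as the lower limit of the time averages of $y_n$.

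**Theorem 1.** *For almost every $r$, and for all $a$, all $b\ne0$, all $s\ne0$ and all $0<\eta<1$, the following hold.*

*(a) Let $\lambda_T\ge0$. There is $C$ such that, for all small $p$ and every initial condition, the orbit almost surely either is not confined or satisfies*
$$S\ge p^{-2/3}\,[\ln(1/p)]^{-C}.$$

*(b) Let $r$ be chaotic and $\gamma>0$. There is $\lambda_0=\lambda_0(r,b,\gamma)>0$ such that, for $-\lambda_0<\lambda_T<0$, the same statement holds with $S\ge p^{-2/3+\gamma}$.*

The next statement shows that the exponent in (a) is optimal and that (b) needs chaos. It also shows that the saturation level of [3] is a strict underestimate.

**Proposition 2.** *Let $r$ be periodic, with cycle $(x_j^*)$ of period $q$, and let $0\le\eta<1$. Consider orbits with $y_0\ge0$ that start within $p$ of the cycle.*

*(a) If $\lambda_T<0$, then almost surely $S=S_0+o(1)$ as $p\to0$, where*
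$$S_0=\frac1q\sum_{j=1}^q\sum_{k\ge0}\exp\sum_{i=1}^k\varphi(x^*_{j-i})\ \ge\ \frac1{1-e^{\lambda_T}}.$$
*The inequality is strict if $q\ge2$ and $b\ne0$.*

*(b) If $\lambda_T=0$, $a<0$ and $|s/a|$ is small, then $S=O(p^{-2/3})$.*

Finally, the absence of supersensitivity extends to chaotic attractors if the input is exactly constant. In particular, Theorem 1(b) fails for $\eta=0$.

**Theorem 3.** *For almost every chaotic $r$ and all $b\ne0$ there is $\lambda_1>0$ with the following property. Let $-\lambda_1<\lambda_T<0$, $s\ne0$ and $\eta=0$, with $a$ arbitrary. Then there are open intervals of $p$, accumulating at $0$, on which (1) has a confined attracting periodic orbit with $S=p^{-o(1)}$.*

Before the proofs we give a heuristic reason why one exponent serves in both cases of Theorem 1. At a neutral cycle the input balances the cubic term when $y^3\sim p$, as in soft bubbling transitions [9]. At a chaotic attractor the feedback shifts the critical value by about $y^2$, and can push the dynamics into a periodic window. By the usual scaling of windows [10], those at that distance have width at most about $y^4$. Noise changes the shift by at least about $yp$, so a window can hold the orbit only if $y^3\gtrsim p$.

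The proofs use the binding periods of Benedicks and Carleson [11]. The sinks of Theorem 3 are relatives of those found near chaotic quadratic maps and near homoclinic tangencies [12].

&nbsp;

We begin with chaotic $r$. The symbols $\lesssim$, $\asymp$ and $C$ involve constants that depend on the fixed parameters, but not on $p$ or on the orbit. The input $p$ is always small. Put
$$c_j=T^j(c),\qquad D_j=|(T^{j-1})'(c_1)|,\qquad L=\lceil\ln(1/p)\rceil .$$
For almost every chaotic $r$ there is $\chi>0$ for which the following facts hold.

- **(F1)** $D_j\gtrsim e^{\chi j}$ and $|c_j-c|\gtrsim j^{-2}$ for $j\ge1$ [13].
- **(F2)** $n^{-1}\sum_{j<n}c_j\to\bar x$ [14].
- **(F3)** There are $\kappa>0$ and arbitrarily small $\rho$ such that $|(T^n)'(x)|\ge\kappa$ when $n$ is the first entry time of $x$ to $(c-\rho,c+\rho)$. Orbits avoiding this interval expand exponentially, with constants depending on $\rho$ [15, Lemmas 2.3 and 2.4].
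- **(F4)** $|T^{-n}A|\lesssim|A|^{1/2}$ for measurable $A\subset[0,1]$, uniformly in $n$ [16].
- **(F5)** There is $\rho_0>0$ such that, for intervals $W$ with $|W|\le\rho_0$, the components of $T^{-n}W$ have length $\lesssim e^{-\chi n}$ [17].
- **(F6)** On an interval $\Delta\subset I$ around $c$ there is a Gibbs–Markov induced map $F=T^R$, whose branches map diffeomorphically onto $\Delta$. The time $R$ has exponential tails. The invariant probability of $F$ has density $\asymp1$ and generates $\mu$ [15]. Moreover, the preimages of $c$ are dense [18].

We discard countably many further values of $r$, to ensure that *cycles of different periods $q,q'\ge2$ have different means*. To see that this is possible, put $z=r(1/2-x)$, so that $T$ becomes $z^2+g$ with $g=r/2-r^2/4$. The curve of points of period $q$ is irreducible [19]. Hence the pairs $(g,\text{mean of }z)$ for period $q$ lie on an irreducible plane curve. As $g\to-\infty$, the periodic points are asymptotic to $\pm|g|^{1/2}$, and the cycles correspond to the sign patterns of exact period $q$. The largest mean is therefore $(1-2/q+o(1))|g|^{1/2}$. So the curves for $q$ and $q'$ differ, and meet in finitely many points.

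We also note that every interval $J\subset I$ satisfies
$$T^kJ\supset\Delta\quad\text{for some }k\lesssim\ln(2/|J|). \tag{2}$$
Indeed, by (F5) such an iterate is longer than $\rho_0$, so it contains a member of a fixed finite family of intervals. Each member has an iterate that contains $c$, and hence contains a cylinder of $F$.

The first lemma supplies orbits of $T$ that amplify by a factor $1/p$. Write $\Pi=L^{-C}$ if $\lambda_T\ge0$, and $\Pi=p^\gamma$ if $\lambda_T<0$, where we may assume $\gamma<1/20$.

**Lemma 1.** *There is $\lambda_0(r,b,\gamma)>0$ such that the following holds for $\lambda_T>-\lambda_0$. Let $J\subset I$ be an interval with $|J|\ge L^{-9}$. Let $E$ be the set of $z\in J$ such that $|T^jz-c|\ge p^{1/10}$ for all $j\le L^4$, and $\sum_{j=k}^{n-1}\varphi(T^jz)\ge L$ for some $k<n\le L^4$. Then $|E|\ge\Pi$.*

*Proof.* Let $\Psi(x)=b\sum_{j<R(x)}(T^jx-\bar x)$, and let $\Psi_n$ and $R_n$ be Birkhoff sums under $F$. For an $n$-cylinder $Z$, (F5) gives $|T^jZ|\lesssim e^{-\chi(R_n-j)}$. So $\Psi$ is uniformly Lipschitz on branches in a symbolic metric, and $\Psi_n$ has bounded oscillation on $Z$.

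Also, $\Psi$ is square integrable with mean zero. It therefore obeys the central limit theorem, and the variance vanishes only if $\Psi$ is a Lipschitz coboundary [20]. In that case the infinitely many periodic points of $F$ would all lie on cycles of mean $\bar x$, which we have excluded.

Consequently, for large $n$, the $n$-cylinders on which $R_n\le Cn$ and $\Psi_n\ge2n^{1/3}$ have total length $\gtrsim1$. If $\lambda_T\ge-1/n$, then on each of them
$$\sum_{j<R_n}\varphi\circ T^j=\lambda_TR_n+\Psi_n\ge n^{1/3}. \tag{3}$$
For $\lambda_T\ge0$ take $n=L^3$. For $\lambda_T<0$ fix a large $n$, put $\lambda_0=1/n$, and concatenate $\lceil Ln^{-1/3}\rceil$ such cylinders. By bounded distortion each concatenation costs a factor independent of $n$. So the resulting set has measure at least $p^{\gamma/2}$ if $n$ is large enough.

Pulling the set back to $J$ by (2) costs at most a factor $4^k\le L^C$. By (F4), the points that come too close to $c$ have measure $\lesssim L^4p^{1/20}$, which is negligible. ∎

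We next consider perturbed orbits $x_{j+1}=T(x_j)+e_j$ in $I$. Write $P_{k,n}=\prod_{j=k}^{n-1}|T'(x_j)|$.

**Lemma 2.** *There is $\beta>0$ with the following property. Suppose $|x_0-c|\le d$ and $|e_j|\le\epsilon_j$. Put $Q_j=d^2+\sum_{i<j}\epsilon_i/D_{i+1}$, and assume $0<Q_1\le1/2$. Let the binding time $m\ge1$ be the first index with $D_mQ_m\ge\beta m^{-4}$. Then $m\lesssim\ln(1/Q_1)$ and*
$$|x_j-c_j|\le\tfrac12j^{-2}|c_j-c|\qquad(1\le j<m).$$
*In particular $|x_j-c|\gtrsim j^{-2}$ for these $j$, and $P_{i,j}\asymp D_j/D_i$ for $1\le i\le j\le m$.*

*Proof.* We have $x_1-c_1=-r(x_0-c)^2+e_0$ and
$$x_{j+1}-c_{j+1}=T'\big(\tfrac12(x_j+c_j)\big)(x_j-c_j)+e_j.$$
If the claim holds before time $j$, the multiplier at each time $i<j$ has relative distance at most $i^{-2}/4$ from $T'(c_i)$. Hence $|x_j-c_j|\le CD_jQ_j<C\beta j^{-4}$, with $C$ independent of $\beta$. By (F1) this closes the induction for small $\beta$. The bound on $m$ also follows from (F1). ∎

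From now on put
$$Y=p^{1/3}L^{-10},\qquad \epsilon=9|s|Y^2,\qquad\delta=Y^2L^9,\qquad\ell_0=Y^2L^{10}.$$
If $|e_j|\le\epsilon$ and $|x_0-c|\asymp d$ is small, Lemma 2 gives
$$P_{0,m}\gtrsim\frac{d}{m^4(d^2+Y^2)},\qquad m\lesssim\ln\frac1{d^2+Y^2}\lesssim L. \tag{4}$$

**Lemma 3.** *Suppose $|e_j|\le\epsilon$, and $|x_j-c|\ge\delta'\ge\delta$ for $k\le j<n$. Then $P_{k,n}\gtrsim\delta'e^{(n-k)/(CL)}$. If also $|x_n-c|\le L^{-3}$, then $P_{k,n}\gtrsim1$.*

*Proof.* The bound (4) is $\gtrsim1/(d\ln^4(1/d))$ for $d\ge Y$, and $\gtrsim L^5$ for $\delta\le d<Y$. Choose $\rho$ in (F3) so that $P_{0,m}\ge4/\kappa$ whenever $\delta\le d\le2\rho$. Then choose $M$ so that $M$ steps of $T$ outside $(c-\rho,c+\rho)$ expand by at least 3.

Cut the orbit into blocks as follows. If the $T$-orbit of the current point avoids that interval for $M$ steps, the block consists of $M$ steps. Otherwise it runs up to the first entry time of that $T$-orbit, and then through one binding period. During at most $M$ steps the perturbed and true orbits differ by $O(\epsilon)$. So each complete block expands by at least 2 and has length $\lesssim L$.

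The last, incomplete block contributes $\gtrsim1$, unless it ends strictly inside a binding period. In that case it contributes $\gtrsim\delta'$, and $|x_n-c|\gtrsim L^{-2}$. ∎

We now return to (1), and call a time with $y_n>Y$ a *crossing*. To estimate the chance of a crossing, replace $y^2$ by $h(y)$ and $y^3$ by $yh(y)$. Here $h$ is smooth, $h(y)=y^2$ on $[0,2Y]$, $0\le h\le9Y^2$ and $|yh'(y)|\lesssim Y^2$. This changes nothing up to the first crossing. The modified system preserves $I\times[0,\infty)$, has $|e_j|\le\epsilon$, and satisfies $y_n\ge(1-\eta)p$ for $n\ge1$. The next three lemmas refer to it.

**Lemma 4.** *Fix $y_0>0$ and the inputs. If $n\le2L^4$ and $|x_j-c|\ge\delta$ for $j<n$, then $|\partial x_n/\partial x_0|\asymp P_{0,n}$.*

*Proof.* Let $\dot x_j$ and $v_j$ be the derivatives of $x_j$ and $\ln y_j$ with respect to $x_0$. Since the input is positive,
$$\dot x_{j+1}=T'(x_j)\dot x_j+O(Y^2)(|\dot x_j|+|v_j|),\qquad |v_{j+1}|\le(1+CY^2)|v_j|+C|\dot x_j|.$$
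Thus $|v_j|\lesssim\sum_{k<j}|\dot x_k|$. Suppose $|\dot x_k|/P_{0,k}\in[1/2,2]$ for $k\le j$. By Lemma 3, the relative error in the next step is
$$\lesssim Y^2\sum_{k\le j}P_{k,j+1}^{-1}\lesssim Y^2L^4/\delta=L^{-5}.$$
These errors sum to $o(1)$, which closes the induction. ∎

**Lemma 5.** *Fix $y_0\ge(1-\eta)p$ and the inputs. Let $J\subset I$ be an interval with $|J|\ge\ell_0$. Then a fraction at least $\Pi L^{-C}$ of $J\times\{y_0\}$ has a crossing within $2L^4$ steps.*

*Proof.* We first make the segment long, in stages. A stage starts at a time $n$ with an interval $\omega\subset J$ whose earlier iterates stay at distance at least $\delta$ from $c$. Write $J_j=x_j(\omega)$ and $d_j=\operatorname{dist}(J_j,c)$, and suppose $\ell=|J_n|\ge\ell_0$.

Let $n'\ge n$ be the first time with $|J_{n'}|\ge L^{-3}d_{n'}$. We argue by induction on $j\le\min(n',n+L^3)$. The product $P_{n,j}$ varies by a bounded factor over $\omega$, so Lemma 4 gives $|J_j|\asymp\ell P_{n,j}$. By Lemma 3,
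$$d_j\le L^{-3}\quad\Longrightarrow\quad|J_j|\gtrsim\ell .$$
For $j<n'$ this yields $d_j\gtrsim\min(L^{-3},L^3\ell)\gg\delta$, and the induction continues. The exponential bound in Lemma 3 forces $n'<n+L^3$.

If $|J_{n'}|\ge L^{-8}$, we stop. Otherwise $d_{n'}\le L^{-5}$, so $|J_{n'}|\gtrsim\ell$. Keep the quarter of $J_{n'}$ farthest from $c$. Its distances from $c$ lie in $[d/2,d]$, where $|J_{n'}|/2\le d\le2L^3|J_{n'}|$. Follow it through the binding period for this $d$. By (4), its new length satisfies
$$\ell^+\gtrsim\frac{|J_{n'}|\,d}{L^4(d^2+Y^2)}.$$
If $d\ge Y$, then $\ell^+\gtrsim L^{-7}$ and we stop. If $d<Y$, then $\ell^+/Y^2\ge(\ell/Y^2)^{3/2}$, because $\ell/Y^2\ge L^{10}$, and a new stage starts.

There are thus $O(\ln L)$ stages. They end at a time $n_1\le L^4$, with an interval $J_*$ of length at least $L^{-8}$. Each stage consists of maps of bounded distortion and one restriction to a quarter. Hence the image of the uniform probability on $J$ dominates $L^{-C}$ times the uniform probability on $J_*$, lifted to the surviving curve.

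It remains to shadow the orbits of Lemma 1. Let $E$ be the set it gives for the middle third of $J_*$, and put $N=L^4$. For $z\in E$ write $z_j=T^jz$, and define
$$\zeta_N=0,\qquad\zeta_j=\frac{\zeta_{j+1}+\epsilon}{(1-1/N)|T'(z_j)|}.$$
Lemma 3 gives $\zeta_j\lesssim N\epsilon p^{-1/10}\ll p^{1/2}$. So a curve whose projection is $[z_j-\zeta_j,z_j+\zeta_j]$ has an image whose projection covers the next such interval. Some point of our curve therefore satisfies
$$|x_{n_1+j}-z_j|\le p^{1/2}\quad(j\le N),\qquad x_{n_1+N}=z_N .$$
Along its orbit $y$ gains a factor $\gtrsim e^L\ge1/p$, so it has a crossing.

Let $G$ be the map $x_{n_1}\mapsto x_{n_1+N}$ along the curve. Let $E'\subset J_*$ be the set of points that have a crossing within $N$ steps and satisfy $G'\ne0$. By Lemma 4, $|G'|\asymp|(T^N)'(z)|$ at the point just found. Distinct $z$ with the same $z_N$ have distinct itineraries relative to $c$, so they give distinct points. Hence
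$$|E|=\int\sum_{z\in E,\ T^Nz=w}\frac{dw}{|(T^N)'(z)|}\lesssim\int\sum_{x\in E',\ G(x)=w}\frac{dw}{|G'(x)|}=|E'| .\qquad∎$$

The noise acts only on $y$. The next lemma shows that the feedback converts it into horizontal segments long enough for Lemma 5. This step is the source of the exponent $1/3$.

**Lemma 6.** *From any point of $I\times[0,\infty)$, the probability of a crossing within $3L^4$ steps is at least $\Pi L^{-C}$.*

*Proof.* Put $N=L^3$ and $\sigma=pL^{-9}$. Describe a path by $(y_1,\dots,y_m)$ instead of $(\xi_0,\dots,\xi_{m-1})$. This change of variables is triangular with constant Jacobian, so the new coordinates are uniformly distributed on a region $\Omega_m$.

For $1\le i<m\le N$, consider the segment obtained by moving $y_i$ by at most $\sigma$, with all other $y_j$ fixed. Call the path *$(i,m)$-good* if this segment lies in $\Omega_m$ and $x_m$ maps it, with bounded distortion, onto an interval of length at least $\ell_0$.

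We claim that a path is good for some pair if it has no crossing up to time $N$ and satisfies $|\xi_j-1|\le\eta-L^{-6}$ for $j<N$. Put $d_*=Y^2L^{15}$ and $A_j=\sigma y_iP_{i+1,j}$. It suffices to find $1\le i<m'\le N$ with
$$A_{m'}\ge Y^2L^{11},\qquad|x_j-c|\ge d_*\quad(i<j<m'). \tag{5}$$

Indeed, let $m>i$ be the first index with $A_m\ge Y^2L^{11}$. We have
$$\frac{\partial x_m}{\partial y_i}=2sx_iy_i\prod_{i<j<m}\big(T'(x_j)+sy_j^2\big).$$
By induction on $j<m$, the point $x_j$ moves by $O(A_j)$ along the segment, and each factor of the product equals the original $T'(x_j)$ times $1+O(L^{-4})$. So the distortion is bounded, and the image has length $\asymp A_m\gg\ell_0$. The inputs $\xi_{i-1}$ and $\xi_i$ change by $O(\sigma/p)$, and the later ones by $O(Y^3L^{11}/p)$. Both changes are $O(L^{-9})$, so the segment lies in $\Omega_m$.

We now find $i$ and $m'$. If $|x_j-c|\ge d_*$ for $1\le j\le N/2$, Lemma 3 gives (5) with $i=1$ and $m'=\lfloor N/2\rfloor$. Otherwise $|x_k-c|<d_*$ for some $1\le k\le N/2$. Apply Lemma 2 from time $k$, with $d=d_*$ and $\epsilon_j=|s|y_{k+j}^2$. Let $l\lesssim L$ be the binding time, and put $m'=k+l$. Then $|x_j-c|\gtrsim L^{-2}$ for $k<j<m'$. Since $D_lQ_l\gtrsim L^{-4}$ and $p=Y^3L^{30}$, one of two cases occurs.

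- $D_ld_*^2\gtrsim L^{-4}$. Then $i=k$ gives $A_{m'}\gtrsim\sigma pL^{-4}d_*^{-2}=Y^2L^{17}$.
- $y_i^2P_{i+1,m'}\gtrsim L^{-5}$ for some $k\le i<m'$. Then $A_{m'}\gtrsim\sigma L^{-5}/Y=Y^2L^{16}$.

This proves the claim.

The restriction on the inputs holds with probability $1-o(1)$. So either a crossing occurs by time $N$ with probability at least $1/3$, or one fixed pair $(i,m)$ is good with probability at least $1/(2N^2)$. In the second case, choose a maximal $2\sigma$-separated set of good points on each line parallel to the $y_i$-axis. Their segments do not overlap, and their total length is at least half the measure of the good points on that line. On each segment $y_m$ is constant. Lemma 5 therefore applies at time $m$, for every choice of later inputs, and Fubini's theorem finishes the proof. ∎

*Proof of Theorem 1 for chaotic $r$.* Divide time into blocks of length $4L^4$. Given the past, a block of (1) that starts in $I\times[0,\infty)$ contains a crossing with probability at least $\Pi L^{-C}$. By the strong law for bounded martingale differences, confined orbits almost surely have $\langle y\rangle\ge Y\Pi L^{-C}$. This proves (a). It also proves (b), after replacing $\gamma$ by $\gamma/2$. ∎

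&nbsp;

We turn to periodic $r$, the setting of [3].

*Proof of Theorem 1(a) for periodic $r$.* The basin of the cycle is open and dense and contains $c$. Choose neighbourhoods $U'\Subset U$ of the union of $c$ and the cycle, with $\overline U$ in the basin. Outside $U'$, Mañé's theorem [18] gives $P_{k,n}\gtrsim e^{\chi(n-k)}$ for some $\chi>0$. By compactness this also holds for perturbed orbits.

We claim that from any state, with probability at least $L^{-C}$, the orbit has a crossing or enters $U$ within $L^4$ steps. Paths that do neither fall under the case $i=1$ in the proof of Lemma 6. That proof therefore reduces the claim to horizontal segments of length at least $\ell_0$.

Fix $0<\rho_1<\operatorname{dist}(U',U^c)$. Iterate such a segment until its projection meets $U'$ or has length at least $\rho_1$. The proof of Lemma 4 applies, so this takes $O(L)$ steps. The distortion is bounded because the lengths grow geometrically. If the final projection is shorter than $\rho_1$, it lies in $U$. Otherwise, since the basin is open and dense, a subinterval of fixed length enters $U$ in bounded time. This proves the claim.

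After entering $U$, the orbit comes within $O(Y^2)$ of the cycle in $O(L)$ steps, unless it crosses first. From then until the next crossing,
$$y_{n+q}-e^{q\lambda_T}y_n\asymp p,$$
because the nonlinear terms are $O(Y^3)=o(p)$. Let $\tau$ be the duration of this last phase. If $\lambda_T>0$, then $\tau\lesssim L$. If $\lambda_T=0$, then $y$ rises by $\asymp p$ per period, so $\tau\lesssim Y/p$ and $y\ge Y/2$ at $\gtrsim\tau$ times. In both cases the sum of $y$ after one crossing, up to and including the next, is $\gtrsim Y(1+\tau/L)$.

Given the past, the rest of the time between two crossings has a geometric tail on the scale $L^C$. The martingale strong law now gives $\langle y\rangle\ge YL^{-C}$ almost surely on confined orbits. ∎

*Proof of Proposition 2.* (a) For $p=0$ the cycle is a sink of the planar map. So after a transient $y_n=O(p)$ and $x_n=x_n^*+O(p^2)$, and
$$y_{n+1}/p=\big(e^{\varphi(x_n^*)}+O(p^2)\big)y_n/p+\xi_n .$$
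Solving this recursion and averaging gives $S_0+o(1)$. By Jensen's inequality, the average over $j$ of the $k$th term of $S_0$ is at least $e^{k\lambda_T}$. The inequality is strict for $k=1$ unless $\varphi$ is constant on the cycle.

(b) Choose a positive periodic solution of $w_{j+1}=e^{\varphi(x_j^*)}w_j$, and put $H=Kp^{1/3}$. Suppose $0\le y_j\le Hw_j$ for $j\le n$. Then $|x_n-x_n^*|\le C(|s|H^2+p)$. Since $e^\varphi y+ay^3$ increases near $y=0$,
$$0\le y_{n+1}/w_{n+1}\le H+C(|s|H^3+p)-|a|H^3/C,$$
where $C$ depends only on $r$ and $b$. For small $|s/a|$ and large $K$ the right side is at most $H$. So the bound holds for all $n$. ∎

&nbsp;

It remains to construct the sinks that a constant input creates over a chaotic attractor.

*Proof of Theorem 3.* With $y=pu$, the map becomes
$$x_{j+1}=T(x_j)+sp^2x_ju_j^2,\qquad u_{j+1}=\big(e^{\varphi(x_j)}+ap^2u_j^2\big)u_j+1 .$$
For a sequence $(z_j)$ with $z_0=c$, define
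$$B_j=\prod_{i=1}^{j-1}T'(z_i),\qquad V_0=u,\quad V_{j+1}=e^{\varphi(z_j)}V_j+1,\qquad\Gamma_n(u)=\sum_{j<n}\frac{z_jV_j^2}{B_{j+1}}.$$
We shall see that the feedback acts like a shift of the critical value by $sp^2\Gamma_n(u)$.

*Step 1: the shift does not vanish.* For $z_j=c_j$, (F1) and (F2) show that $\Gamma_\infty$ converges and is a polynomial of degree at most two in $u$. Its coefficient of $u^2$ is a power series in $e^{2\lambda_T}$, with constant term $1/2$ and radius of convergence greater than 1. This coefficient is therefore nonzero for $-\lambda_1<\lambda_T<0$, if $\lambda_1$ is small. Fix $u_-\ge1$ such that $|\Gamma_\infty(u)|\asymp u^2$, with constant sign, for $u\ge u_-$.

Decrease $\lambda_1$ so that (3) is available for some fixed $n$. Concatenating those cylinders gives $z^*\in\Delta$ and $l$ with
$$T^lz^*=c,\qquad\sum_{i<l}\varphi(T^iz^*)\ge\ln(2u_-). \tag{6}$$

*Step 2: a reference orbit.* Let $t$ have the sign of $s\Gamma_\infty(u_-)$, with $t_0\le|t|\le2t_0$, and put $z_j=T^{j-1}(c_1+t)$ for $j\ge1$. All limits below are taken as $t_0\to0$.

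Apply Lemma 2 with $d=0$, $\epsilon_0=2t_0$ and no other errors. It gives a binding time $m\to\infty$ with $t_0D_m\asymp m^{-4}$. As $t$ varies, $z_m$ covers an interval of length $\asymp m^{-4}$. By (2) we can fix $t$ so that $z_{m+k}=z^*$ for some $k\lesssim\ln m$. Put $n=m+k+l$, so that $z_n=c$.

For $m\le j<n$ we have $|c_{n-j}-c|\le4^{n-j}|z_j-c|$. Together with (F1), (F2) and Lemma 2, this gives the uniform estimates
$$|z_j-c|\ge n^{-C}\quad(1\le j<n),\qquad\sum_{i=j'}^{j-1}\varphi(z_i)=(j-j')\lambda_T+o(n)\quad(0\le j'\le j\le n), \tag{7}$$
$$e^{\chi j-o(n)}\le|B_j|\le e^{o(n)}/|t|\quad(1\le j\le n),\qquad|tB_n|=e^{o(n)}. \tag{8}$$

The coefficients of $\Gamma_n$ tend to those of $\Gamma_\infty$. Indeed, the terms with $j<m$ are dominated by a multiple of those for the critical orbit, and the others are exponentially small. Also, by (6) and (7),
$$V_n=\bar u+e^{n\lambda_T+o(n)}u,\qquad2u_-\le\bar u\le e^{o(n)},$$
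with $\bar u$ independent of $u$.

*Step 3: orbits near the reference orbit.* Fix $0<\theta<\min(\chi^2/8,|\lambda_T|)$, and note that $\chi\le\ln4$. Consider the box
$$|X|\le e^{\theta n}|t|,\qquad\bar u/2\le u\le2\bar u,\qquad|\tau|\le e^{-\theta n}.$$
Each of its points defines an initial condition $(c+X,u)$, and an input through $sp^2\Gamma_n(u)=t(1+\tau)$. Thus $p^2=|t|e^{o(n)}\le e^{-\chi n+o(n)}$.

Let $\tilde B_j$ be the analogue of $B_j$ for the midpoints $(x_i+z_i)/2$. For $j\ge1$ we have the exact identity
$$x_j-z_j=\tilde B_j\Big[-rX^2-t+sp^2\sum_{i<j}\frac{x_iu_i^2}{\tilde B_{i+1}}\Big]. \tag{9}$$
Assume inductively that $|x_i-z_i|\le e^{-\theta n/2}$ for $i<j$. By (7), $\tilde B_i\sim B_i$ and $u_i\sim V_i=e^{o(n)}$ for $i\le j$. So the bracket is at most $|t|e^{o(n)}$ in modulus. There are two cases.

- If $j\le\chi n/4$, then $|B_j|\le4^j$ gives $|x_j-z_j|\le e^{-\chi n/2}$.
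- If $j>\chi n/4$, compare the sum in (9) with $\Gamma_n(u)$. The terms with $i\le\chi n/4$ agree to within $e^{-\chi n/2+o(n)}$. The other terms of both sums are at most $e^{-\chi^2n/4+o(n)}$. So the bracket equals $t(\tau+O(e^{-2\theta n}))$.

By (8), the induction closes. Taking $j=n$ shows that $x_n-x_0$ has opposite signs on the two faces $\tau=\pm e^{-\theta n}$. Since $u_n\sim\bar u$, the difference $u_n-u_0$ has opposite signs on the two $u$-faces.

*Step 4: stability.* Write $O^*$ for a bound that holds up to a factor $e^{o(n)}$. The Jacobian at step $j$ is
$$K_j=\begin{pmatrix}T'(x_j)+O^*(p^2)&O^*(p^2)\\O^*(1)&e^{\varphi(x_j)}+O^*(p^2)\end{pmatrix}.$$
Follow a tangent vector $(\dot x_j,\dot u_j)$ from time 1. By (7),
$$|\dot u_j|=O^*\big(|\dot u_1|+\max_{i<j}|\dot x_i|\big),\qquad\frac{\dot x_j}{B_j}=(1+o(1))\dot x_1+O^*(p^2)\sum_{1\le i<j}\frac{|\dot u_i|}{|B_{i+1}|}.$$
For $i'\le i$, the quantity $p^2|B_{i'}/B_{i+1}|$ is exponentially small in $n$. This follows from (8) by again separating $i\le\chi n/4$ from $i>\chi n/4$. Substituting the first estimate in the second therefore gives
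$$\dot x_j/B_j=(1+o(1))\dot x_1+O^*(p^2)|\dot u_1| .$$
Hence
$$K_{n-1}\cdots K_1=\begin{pmatrix}(1+o(1))B_n&O^*(1)\\O^*(p^{-2})&O^*(1)\end{pmatrix}.$$

Since $T'(x_0)=-2rX$, the trace of $K_{n-1}\cdots K_0$ is $-2rXB_n(1+o(1))+O^*(1)$. By (8), it has opposite signs on the two $X$-faces. Multiplying the determinants of the $K_j$ shows that, throughout the box,
$$|\det(K_{n-1}\cdots K_0)|\le(|X|+p^2)|B_n|e^{n\lambda_T+o(n)}\le e^{(\theta+\lambda_T)n+o(n)}\to0 .$$

The Poincaré–Miranda theorem gives a point of the box where $x_n=x_0$, $u_n=u_0$ and the trace vanishes. This is a periodic orbit with both multipliers close to zero, so it persists on an open interval of $p$. On it $1\le S\le\max_ju_j=e^{o(n)}$, and $n\lesssim\ln(1/p)$. ∎

The feedback is essential in Theorem 3. Take $s=0$, $\eta=0$ and $-\lambda_0<\lambda_T<0$. A $\mu$-typical orbit visits the set $E\subset\Delta$ of Lemma 1 with frequency $\gtrsim p^\gamma$. Within $L^4$ steps of each visit, a confined orbit must exceed $y=L^{-3}$, because below that level the cubic term changes the gain only by a factor $1+o(1)$. So the skew product has $S\ge p^{-1+\gamma}L^{-8}$, whereas arbitrarily weak feedback creates attractors with $S=p^{-o(1)}$.

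In conclusion, for almost every $r$ the feedback in (1) can destroy supersensitivity just below blowout. Over a periodic attractor the suppression survives noise, as reported in [3]. Over a chaotic attractor it occurs in windows of constant inputs, and any fixed relative noise restores a sensitivity of nearly $p^{-2/3}$. At the blowout point, no strength of feedback can hold the sensitivity to a noisy input below $p^{-2/3}$, up to logarithms.

Two questions remain open. We have shown that the exponent $2/3$ is attained only for periodic $r$, and typical chaotic parameters may obey the stronger law of Zhou and Lai. We have also not estimated the sizes of the windows and basins in Theorem 3.

---

[1] N. Platt, E. A. Spiegel and C. Tresser, Phys. Rev. Lett. **70**, 279 (1993); E. Ott and J. C. Sommerer, Phys. Lett. A **188**, 39 (1994).

[2] C. Zhou and C.-H. Lai, arXiv:nlin/0005003 and arXiv:nlin/0005014.

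[3] E. Covas and R. Tavakol, arXiv:nlin/0005069.

[4] P. Ashwin, E. Covas and R. Tavakol, Nonlinearity **12**, 563 (1999).

[5] P. Ashwin, E. Covas and R. Tavakol, arXiv:nlin/0105033.

[6] G. Keller and A. Otani, arXiv:1208.2888; F. H. Ghane and M. Kesseböhmer, arXiv:2502.04869.

[7] V. Baladi and M. Viana, Ann. Sci. École Norm. Sup. **29**, 483 (1996); W. Shen, Proc. London Math. Soc. **107**, 1091 (2013).

[8] M. Lyubich, Ann. of Math. **156**, 1 (2002).

[9] S. C. Venkataramani, B. R. Hunt and E. Ott, Phys. Rev. E **54**, 1346 (1996).

[10] J. A. Yorke, C. Grebogi, E. Ott and L. Tedeschini-Lalli, Phys. Rev. Lett. **54**, 1095 (1985).

[11] M. Benedicks and L. Carleson, Ann. of Math. **122**, 1 (1985).

[12] H. Thunberg, arXiv:math/9806164; J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge, 1993).

[13] A. Avila and C. G. Moreira, Ann. of Math. **161**, 831 (2005), Theorems A and B.

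[14] A. Avila and C. G. Moreira, Publ. Math. IHÉS **101**, 1 (2005).

[15] H. Bruin, S. Luzzatto and S. van Strien, Ann. Sci. École Norm. Sup. **36**, 621 (2003); arXiv:math/0208114.

[16] T. Nowicki and S. van Strien, Invent. Math. **105**, 123 (1991); see also [18], Section V.4.

[17] F. Przytycki, J. Rivera-Letelier and S. Smirnov, Invent. Math. **151**, 29 (2003).

[18] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).

[19] T. Bousch, thesis, Université Paris-Sud (1992); X. Buff and Tan Lei, in *Frontiers in Complex Dynamics* (Princeton, 2014).

[20] J. Aaronson and M. Denker, Stoch. Dyn. **1**, 193 (2001); S. Gouëzel, arXiv:math/0502458; J.-R. Chazottes and S. Gouëzel, arXiv:math/0601388.
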